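\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rank}{\mathrm{rank}}

\title{Eliciting Necessarily Stable Matchings:\\ The Optimal Competitive Ratio Is $1+\sqrt3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two-sided matching markets in which no preference list is known in advance and each query asks one agent for the next entry of her list. The task is to find a matching that is necessarily stable (NS), that is, stable however the unread entries turn out. We characterize the partial profiles that admit an NS matching. We then show that the best competitive ratio of a deterministic online algorithm, measured against the fewest queries that suffice in hindsight, is exactly $1+\sqrt3$. On markets whose stable matchings leave nobody single, the best ratio is exactly $2$, with or without randomization. If it is known in advance that everyone finds everyone acceptable, the best ratio is instead linear in the size of the market.
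\end{abstract}

\section{Introduction}\label{sec:intro}

Two-sided matching is a central topic of market design, and stability is its standard solution concept: nobody should receive an unacceptable partner, and no two agents should prefer each other to their assignments. Given all preference lists, the deferred acceptance algorithm finds a stable matching~\cite{GS62}.

Producing those lists can be the expensive part. Consider an institute that places visiting students with mentors. Most participants can name a favorite at once, but each further name takes some thought. The coordinator would like to return only to those participants whose next choice matters, and to stop once some matching is sure to be stable.

Deferred acceptance is a poor guide for this coordinator, because it leaves one side far down its lists. In a uniformly random market with $n$ agents per side, certifying its outcome takes about $n^2/\ln n$ list entries, while another stable matching can be certified with about $2n^{3/2}$~\cite{Pit92}. Worst-case query bounds do not help either, since some markets force $\Omega(n^2)$ queries~\cite{NH90}. We therefore compare an algorithm, market by market, with the cheapest certificate of any stable matching. Drummond and Boutilier~\cite{DB13} proposed heuristics for eliciting stable matchings, and Bampis et al.~\cite{BDE+24} gave competitive algorithms when one side's preferences are known. To our knowledge, no nontrivial competitive ratio was known when both sides reveal their lists from the top. We answer the following questions.

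\begin{quote}
\emph{When do the revealed prefixes guarantee that some matching is stable? Can an online algorithm reach that point within a constant factor of the optimal number of queries? If so, what is the best constant?}
\end{quote}

\subsection{Our Results}\label{sec:results}

We work in the usual marriage model, where the sides may differ in size and agents may find some partners unacceptable. We first give polynomial-time tests for whether a given matching is necessarily stable (NS) and for whether an NS matching exists.

Our main result is that the optimal deterministic competitive ratio is $1+\sqrt3\approx2.732$ (Theorems~\ref{thm:lb} and~\ref{thm:ub}). For the upper bound, we find linear inequalities satisfied by the set of agents whom an optimal certificate still has to query. They imply that, at every step, some distribution over agents puts weight at least $(\sqrt3-1)/2$ on this unknown set. For any $\varepsilon>0$, the ratio $1+\sqrt3+\varepsilon$ is achievable in polynomial time.

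We also show that a much simpler algorithm never asks more than twice the total rank of any stable matching. It is therefore $2$-competitive on markets whose stable matchings leave nobody single, and we prove that no randomized algorithm does better there. Finally, if all lists are known to be complete, a certificate can skip agents who are matched. This stronger benchmark raises the optimal ratio to $\Theta(n)$.

\subsection{Related Work}\label{sec:related}

We use the next-best query model and the competitive benchmark of Hosseini, Menon, Shah, and Sikdar~\cite{HMSS21}, who proved a tight $\Theta(\sqrt n)$ ratio for Pareto optimal one-sided matchings. In the same model, Peters~\cite{Pet22} proved a tight ratio of $3/2$ for rank-maximal matchings, and Shah and Yu~\cite{SY26} studied voting rules.

For stable matchings, the closest work is that of Bampis et al.~\cite{BDE+24}, who consider comparison, interview, and set queries. They show that deferred acceptance is $1$-competitive for comparison queries when the proposers' lists are known. With uncertainty on both sides, they give tight bounds for verifying a given matching. Other work studies interview policies~\cite{RCIL13}, offline benchmarks~\cite{RGM16}, worst-case communication~\cite{GNOR19}, and protocols that rely on a known preference distribution~\cite{ABKS20}. Necessary stability is the analogue, for our partial preferences, of super-stability~\cite{Irv94}.

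Some of our ingredients have precedents. Letting unmatched agents on both sides lengthen their lists is the idea behind the procedures of Romero-Medina~\cite{Rom05} and Kuvalekar and Romero-Medina~\cite{KR24}, which were designed for fairness. Lemmas~\ref{lem:pair} and~\ref{lem:cut} adapt the classical alternating-path arguments for comparing markets with truncated lists~\cite{GS85}. Asking a set of queries of which the optimum must ask a fixed share is the witness-set method~\cite{BHKR05}, and choosing query rates by a linear program appears in work on priced function evaluation~\cite{CL11}.

\section{Preliminaries}\label{sec:prelims}

Let $M$ be a set of men and $W$ a set of women, and write $[k]=\{1,\dots,k\}$. For a vector $x$ and a set $S$, let $x(S)=\sum_{a\in S}x_a$.

Each agent $a$ has a \emph{list} $R_a$, which is a sequence of distinct agents of the other side followed by the symbol $\bot$ for being single. Agent $a$ prefers earlier entries to later ones, and every entry to every unlisted agent. We call $R=(R_a)_{a\in M\cup W}$ a \emph{profile}. A \emph{matching} $\mu$ is a set of disjoint man--woman pairs. The \emph{outcome} $\mu(a)$ is the partner of $a$, or $\bot$ if $a$ is single.

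\begin{definition}[stability]
A man and a woman \emph{block} $\mu$ if each prefers the other to his or her outcome. The matching $\mu$ is \emph{stable} under $R$ if $\mu(a)\in R_a$ for all $a$ and no pair blocks $\mu$.
\end{definition}

Every profile has a stable matching, and one can be computed in polynomial time~\cite{GS62}.

\subsection{Partial preferences}

A \emph{top-$k$ profile} $P$ of $R$ consists of a prefix $P_a$ of each list $R_a$. The prefixes may be empty and may differ in length, and we write $|P|=\sum_a|P_a|$. Agent $a$ is \emph{finished} if $\bot\in P_a$ and \emph{open} otherwise. A \emph{completion} of $P$ is any profile whose lists begin with these prefixes. The \emph{truncated market} $P$ is the completion that appends $\bot$ to the prefix of each open agent.

\begin{definition}[necessary stability (NS)]
A matching is \emph{necessarily stable} w.r.t.\ $P$ if it is stable under every completion of $P$.
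\end{definition}

Lengthening prefixes only removes completions, so it preserves necessary stability.

\subsection{Query model and elicitation}

\begin{definition}[next-best query]
A query to an open agent $a$ returns the first entry of $R_a$ that is not yet in $P_a$, and appends it to $P_a$.
\end{definition}

An \emph{elicitation algorithm} starts from empty prefixes, asks queries adaptively, and must return a matching that is NS w.r.t.\ the answers. Let $\OPT(R)$ be the minimum of $|P^*|$ over the top-$k$ profiles $P^*$ of $R$ that admit an NS matching. The algorithm is \emph{$\alpha$-competitive} if it asks at most $\alpha\cdot\OPT(R)$ queries on every $R$. A randomized algorithm must always be correct, and we count its expected number of queries.

\section{Necessarily stable matchings}\label{sec:ns}

Section~\ref{sec:check} characterizes NS matchings, and Section~\ref{sec:exist} characterizes the top-$k$ profiles that admit one. Section~\ref{sec:elicit} builds on both to determine the optimal competitive ratio.

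\subsection{Determining whether a matching is NS}\label{sec:check}

Fix $P$ and $\mu$. An agent $a$ \emph{refuses} an agent $b$ of the other side if $\mu(a)\in P_a$ and $b$ does not precede $\mu(a)$ in $P_a$. We call $a$ \emph{silent} if $\mu(a)\notin P_a$.

\begin{theorem}\label{thm:check}
A matching $\mu$ is NS w.r.t.\ $P$ if and only if no matched agent is silent and, in every man--woman pair, at least one agent refuses the other.
\end{theorem}

\begin{proof}
If a matched agent is silent, then her partner is unacceptable to her in the truncated market, so $\mu$ is not NS. Suppose that no matched agent is silent. Then $\mu(a)\in R_a$ for every agent $a$ and completion $R$.

If $a$ refuses $b$, then $a$ prefers $b$ to $\mu(a)$ in no completion. If $a$ does not refuse $b$, then either $b$ precedes $\mu(a)$ in $P_a$, or $a$ is single and open. In both cases some completion of $P_a$ has $b$ before $\mu(a)$. Different agents' prefixes are completed independently, so a pair blocks $\mu$ under some completion exactly when neither agent refuses the other.
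\end{proof}

The condition can be checked in polynomial time. We will often use the following consequence: in an NS matching, a silent agent is single and is refused by the whole other side. In particular, all silent agents are on the same side.

\subsection{Computing an NS matching, when it exists}\label{sec:exist}

Our basic tool compares a truncated market with the true one. It pairs each agent who is single despite having revealed enough with an agent who is single and has revealed too little.

\begin{lemma}\label{lem:pair}
Let $Q$ be a top-$k$ profile of $R$, let $\mu$ be stable under $R$, and let $\nu$ be stable in the truncated market $Q$. Consider the agents $a$ who are single in $\nu$, matched in $\mu$, and have $\mu(a)\in Q_a$. They can be mapped injectively to agents $b$ of the respective other side who are single in $\nu$, matched in $\mu$, and have $\mu(b)\notin Q_b$ and $b\in Q_{\mu(b)}$.
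\end{lemma}

\begin{proof}
Such an agent $a$ has degree one in the graph $\mu\cup\nu$, so its component is a path. We follow the path from $a_0=a$ and maintain that $b_i=\mu(a_i)$ is an agent in $Q_{a_i}$ whom $a_i$ prefers to $\nu(a_i)$. This holds for $i=0$.

Suppose that $b_i$ is matched in $\nu$, and let $a_{i+1}=\nu(b_i)\neq a_i$. Then $b_i$ prefers $a_{i+1}$ to $a_i$. If $a_i\in Q_{b_i}$, this follows from the stability of $\nu$, and otherwise from the fact that $Q_{b_i}$ is a prefix containing $a_{i+1}$. Since $a_{i+1}$ and $b_i$ do not block $\mu$, the outcome $\mu(a_{i+1})$ precedes $b_i$ in the list of $a_{i+1}$. As $b_i\in Q_{a_{i+1}}$, the invariant holds for $i+1$.

The path therefore ends at some $b_i$ who is single in $\nu$. We have $a_i\notin Q_{b_i}$, since otherwise $a_i$ and $b_i$ would block $\nu$. Map $a$ to $b_i$. The map is injective because $a$ is the other end of the path containing $b_i$.
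\end{proof}

Now fix a top-$k$ profile $P$ and a stable matching $\nu$ of the truncated market $P$. Let $T$ be the set of open women who are single in $\nu$, and let $V$ be the set of open men who are single in $\nu$. \emph{Exchanging the names of the sides if necessary, we assume $|T|\le|V|$.}

A man can stay silent only if every woman who lists him obtains someone better. This suggests the following auxiliary markets. For $X\subseteq V$, call a woman $w$ \emph{cut} if $P_w$ contains a member of $X$, and let $z_X(w)$ be the first such member. Obtain $P^X$ from $P$ by deleting $z_X(w)$ and all later entries from the prefix of each cut woman $w$. Let $\nu_X$ be the stable matching of the truncated market $P^X$ computed by deferred acceptance, and define
\begin{align*}
U_X&=\{\text{cut women who are single in }\nu_X\},\\
T_X&=\{\text{uncut open women who are single in }\nu_X\},\\
V_X&=\{\text{open men who are single in }\nu_X\}.
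\end{align*}

\begin{lemma}\label{lem:cut}
For every $X\subseteq V$, we have $T_X\subseteq T$, $V\subseteq V_X$, and
\[|U_X|+|T_X|\ge|T|+|V_X\setminus V|.\]
\end{lemma}

\begin{proof}
First, every uncut woman who is single in $\nu_X$ is single in $\nu$. Otherwise, apply Lemma~\ref{lem:pair} with the truncated market $P$ as the profile, with $Q=P^X$, and with $(\nu,\nu_X)$ in place of $(\mu,\nu)$. It gives a man whose partner in $\nu$ is missing from his prefix in $P^X$. This is impossible, as the men's prefixes are unchanged.

Second, every man who is single in $\nu$ is single in $\nu_X$. Suppose that $m_0$ is a counterexample, and follow the path of $\nu\cup\nu_X$ that starts at $m_0$. Assume that $m_i$ prefers $w_i=\nu_X(m_i)$ to $\nu(m_i)$, as holds for $i=0$. By the stability of $\nu$, the woman $w_i$ prefers $m_{i+1}=\nu(w_i)$ to $m_i$, so $m_{i+1}$ is a man in $P^X_{w_i}$. By the stability of $\nu_X$, he prefers $\nu_X(m_{i+1})$ to $w_i=\nu(m_{i+1})$. Thus the path never ends, a contradiction.

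These two facts give the inclusions. Passing from $\nu$ to $\nu_X$ increases the number of single men by at least $|V_X\setminus V|$, and increases the number of single women by the same amount. The women outside $U_X\cup T_X$ who are single in $\nu_X$ are uncut and finished, so they are single in $\nu$ and lie outside $T$. The inequality follows.
\end{proof}

\begin{theorem}\label{thm:exist}
A top-$k$ profile $P$ admits an NS matching if and only if $T=\emptyset$ and $U_V=\emptyset$. In that case $\nu_V$ is NS. Hence an NS matching can be found in polynomial time whenever one exists.
\end{theorem}

\begin{proof}
($\Rightarrow$) Let $\mu$ be NS w.r.t.\ $P$, and let $R$ be any completion. Every agent matched in $\mu$ has revealed his or her partner. By Lemma~\ref{lem:pair} with $Q=P$, no member of $T\cup V$ is matched in $\mu$. They are thus all silent and lie on one side, which gives $T=\emptyset$.

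Take $X=V$. Each cut woman $w$ refuses the silent man $z_V(w)$, so $\mu(w)$ is a man in $P^V_w$. If she were single in $\nu_V$, Lemma~\ref{lem:pair} with $Q=P^V$ would give a man who has not revealed his partner in $\mu$. Hence $U_V=\emptyset$.

($\Leftarrow$) Lemma~\ref{lem:cut} gives $T_V=\emptyset$ and $V_V=V$. No agent matched in $\nu_V$ is silent, and every woman $w$ has $\nu_V(w)\in P^V_w$. Suppose that $w$ does not refuse a man $m$. Then $m$ precedes $\nu_V(w)$ in $P^V_w$, so $m\notin V=V_V$ and $m$ is not silent. Since $m$ and $w$ do not block $\nu_V$ in the truncated market $P^V$, he refuses her. Now apply Theorem~\ref{thm:check}.
\end{proof}

\subsection{Elicitation to compute an NS matching}\label{sec:elicit}

Throughout this section, let
\[\gamma=\frac{\sqrt3-1}{2}=\frac1{1+\sqrt3}\]
be the positive root of $2\gamma^2+2\gamma-1=0$. We start with the lower bound.

\begin{theorem}\label{thm:lb}
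Every deterministic $\alpha$-competitive elicitation algorithm for finding an NS matching has $\alpha\ge1+\sqrt3$.
\end{theorem}

The idea is to build a top-$k$ profile that can be resolved in $q$ ways, called scenarios. In each scenario only certain \emph{active} agents have to reveal more, and no agent is active in more than about $\gamma q$ scenarios. The adversary answers queries with useless names for a long time. It then picks a scenario in which only about a $\gamma$ fraction of these queries went to active agents.

The profile contains unmatched women, the \emph{seekers}, and unmatched men, the \emph{hosts}. In each scenario most seekers are placed with the help of active hosts. An inactive host can stay silent if no woman reaches him. Otherwise he has to be matched to an active seeker whom he has already listed. The constant $\gamma$ is the point at which there are just enough active seekers for this.

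\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Fix positive integers $c$ and $q$ with
\begin{equation}\label{eq:cq}
2c\le q\qquad\text{and}\qquad q(q-2c+1)\le2c^2 .
\end{equation}
Every rational number in $(\gamma,1/2)$ equals $c/q$ for some such pair. It therefore suffices to prove $\alpha\ge q/c$.

\medskip\noindent\textbf{Blocks.}
The scenarios are the elements of $\mathbb Z_q$. A \emph{block} has $c$ seekers for each bijection $\pi:[q]\to\mathbb Z_q$, and we write $\pi_t$ for the bijection of seeker $t$. A \emph{slot} is a pair $(t,i)$ with $i\in[q-c]$. Its \emph{index} is $i$ and its \emph{label} is $\pi_t(i)$. It is \emph{early} if $i\le c$ and \emph{late} otherwise.

Divide the early slots into classes according to their index. Divide the late slots into classes according to the set $\{\pi_t(1),\dots,\pi_t(i-1)\}$. In each class, at least $c$ labels occur, they occur equally often, and the number of slots is a multiple of $c$. Arrange the class so that its labels repeat cyclically, and split it into consecutive \emph{groups} of $c$ slots. Each group $g$ then has a set $L_g$ of $c$ distinct labels, and there are $q!$ groups of each index.

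For a late group $g$, let $S_g$ be the set that defines its class. For an early group $g$, let $S_g$ be any set of $c-1$ scenarios outside $L_g$. In both cases $S_g\cap L_g=\emptyset$.

The block has a host $z_g$ for each group $g$. For each early slot $e$ it also has men $m_e,m'_e$ and women $w_e,w'_e$. With $g(e)$ denoting the group of slot $e$, the \emph{initial prefixes} are
\begin{align*}
t&:\ m_{(t,1)},\dots,m_{(t,c)},\ z_{g(t,c+1)},\dots,z_{g(t,q-c)},\\
w_e&:\ m'_e,\ z_{g(e)},\ m_e, & m_e&:\ w_e,\\
w'_e&:\ m_e,\ m'_e, & m'_e&:\ w'_e.
\end{align*}
The hosts' prefixes are given below. In scenario $s$, each slot $e=(t,i)$, with group $g$, contributes pairs and active agents as follows.
\begin{center}
\begin{tabular}{lll}
\hline
slot $e$ & pairs & active agents\\
\hline
late, with label $s$ & $(z_g,t)$ & $z_g$\\
late, otherwise & none & none\\
early, with label $s$ & $(m_e,t),\ (z_g,w_e),\ (m'_e,w'_e)$ & $m_e,\ z_g$\\
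early, with $s\in S_g$ & $(m_e,w'_e),\ (m'_e,w_e)$ & $m_e,\ m'_e$\\
early, otherwise & $(m_e,w_e),\ (m'_e,w'_e)$ & none\\
\hline
\end{tabular}
\end{center}
The pairs are disjoint, because each seeker and each group has at most one slot with label $s$. A seeker with no such slot is also active. A host $z_g$ is active if $s\in L_g$. We call him \emph{shielded} if $s\in S_g$, and \emph{exposed} if $s\notin L_g\cup S_g$.

\begin{claim}\label{clm:count}
Each agent of a block is active in at most $c$ scenarios. Summed over all scenarios, the number of exposed hosts is at most the number of active seekers.
\end{claim}

\begin{proof}
Seekers, hosts, and the men $m_e$ are active in exactly $c$ scenarios, the men $m'_e$ in $c-1$, and the other agents in none. In particular, the active seekers number $c^2q!$ in total.

An early host is exposed in $q-2c+1$ scenarios, and a late host of index $i$ in $q-c-i+1$. The exposed hosts therefore number
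\[
q!\left(c(q-2c+1)+\sum_{i=c+1}^{q-c}(q-c-i+1)\right)=q!\cdot\frac{q(q-2c+1)}2\le c^2q!,
\]
where the last step is~\eqref{eq:cq}.
\end{proof}

\noindent\textbf{Gadgets.}
A \emph{gadget} has two \emph{halves}, each made of $q$ blocks indexed by $\mathbb Z_q$. The initial prefix of a host lists all seekers of the other half, in any order.

Given $\sigma\in\mathbb Z_q$, put block $j$ of each half in scenario $\sigma+j$. Each half then contains every scenario once. By Claim~\ref{clm:count}, we can match the exposed hosts of each half to distinct active seekers of the other half. Together with the pairs in the table, this defines a matching $\mu_\sigma$, in which the shielded hosts and the remaining active seekers are single.

Each agent is active for at most $c$ values of $\sigma$. The outcome of an active agent is not in that agent's initial prefix. The outcome of every other agent, except a shielded host, is in it.

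The market consists of $L$ gadgets, $L$ \emph{filler} men, and $L$ filler women. The list of a filler is just $\bot$. The list of a gadget agent $a$ consists of the initial prefix, then some number $d_a$ of fillers, then the partner $\mu_\sigma(a)$ if $a$ is active and matched, and finally $\bot$. The adversary will choose the numbers $d_a$ and a value of $\sigma$ for each gadget.

\begin{claim}\label{clm:cert}
Let $P^*$ contain the fillers' lists, all initial prefixes, and the list of each active agent up to and including the outcome. Then the union of the matchings $\mu_\sigma$ is NS w.r.t.\ $P^*$.
\end{claim}

\begin{proof}
Only shielded hosts are silent, and they are single. By Theorem~\ref{thm:check}, it suffices to show that a man who precedes a woman's outcome in her list refuses her. We go through the types of men.
\begin{itemize}
\item A filler refuses everyone.
\item Apart from fillers, who list nobody, only $w_e$ can precede the outcome of $m_e$. But $m_e$ never precedes the outcome of $w_e$. The same holds for $m'_e$ and $w'_e$.
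\item Only fillers and seekers of the other half can precede the outcome of an active or exposed host. Such a seeker lists him only if he is her outcome.
\item A shielded host $z_g$ precedes no woman's outcome. Let $s\in S_g$ be the scenario of his block. If $g$ is early, he is listed only by the women $w_e$ with $e\in g$, and they receive their first choices. If $g$ is late, he is listed only by the seekers $t$ with a slot $(t,i)\in g$. Each of them has a slot of label $s$ and index less than $i$, so she is matched to an earlier entry.\qedhere
\end{itemize}
\end{proof}

\noindent\textbf{The adversary.}
In each gadget, the adversary answers the first $L$ queries with the next entry of the agent's initial prefix, or with a new filler once that prefix is used up. It then lets $d_a$ be the number of fillers that $a$ has named, so $\sum_a d_a\le L$ in the gadget. By averaging over $\sigma$, it can choose $\sigma$ so that the sum of $d_a$ over the active agents is at most $cL/q$. This fixes the gadget's lists consistently with the answers so far.

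The algorithm cannot stop while some gadget has received fewer than $L$ queries. In such a gadget, all seekers and hosts are open, and none of them has named an agent who has named them in return. In an NS matching they would all be single and silent, although they lie on both sides.

Hence the algorithm asks at least $L^2$ queries. By Claim~\ref{clm:cert}, $\OPT\le L(cL/q+C)+2L$, where $C$ depends only on $c$ and $q$. Letting $L\to\infty$ gives $\alpha\ge q/c$.
\end{proof}

We now match this bound. Let $P$ be the profile elicited so far, and use the notation of Section~\ref{sec:exist}. Let $P^*$ be a top-$k$ profile of the true profile that admits an NS matching, and call agent $a$ \emph{needed} if $|P^*_a|>|P_a|$. Needed agents are open. The algorithm does not know who they are, but it can write down constraints on them.

Let $K$ be the polytope of all $(x,y)$, with $x_a\in[0,1]$ for each open agent $a$ and $y_z\ge0$ for each $z\in V$, such that
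\begin{align}
x_z+y_z&\le1&&\text{for all }z\in V,\label{eq:K1}\\
\sum_{z\in V}(1-x_z-y_z)&\le x(T),\label{eq:K2}\\
\sum_{w\in U_X}y_{z_X(w)}+|T_X|&\le x(T_X)+x(V_X\setminus X)&&\text{for all }X\subseteq V\text{ with }|V\setminus X|\ge|T|.\label{eq:K3}
\end{align}
Here $x_a$ stands for ``$a$ is needed'' and $y_z$ for ``$z$ stays silent without further queries.''

\begin{lemma}\label{lem:valid}
If $x$ is the indicator vector of the needed agents, then $(x,y)\in K$ for some $y$.
\end{lemma}

\begin{proof}
Let $\mu$ be NS w.r.t.\ $P^*$. Replace each $P^*_a$ by the longer of $P^*_a$ and $P_a$. This keeps $\mu$ NS and does not change the needed agents. Silence and refusal below refer to $\mu$ and $P^*$. An agent $a$ who is matched in $\mu$ with $\mu(a)\notin P_a$ is needed.

For $z\in V$, set $y_z=1$ if $z$ is silent and not needed, and $y_z=0$ otherwise. Then~\eqref{eq:K1} holds. If $x_z=y_z=0$, then $\mu(z)\in P_z$, and $\mu(z)\ne\bot$ because $z$ is open. Lemma~\ref{lem:pair} with $Q=P$ maps these men injectively to needed women who are single in $\nu$. Such women lie in $T$, which proves~\eqref{eq:K2}. For~\eqref{eq:K3}, fix $X$.

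\smallskip\noindent\textbf{Case (a): no woman is silent.}
If $w\in T_X$ is not needed, then $\mu(w)$ is a man in $P_w=P^X_w$. If $w\in U_X$ has $y_{z_X(w)}=1$, then she refuses the single man $z_X(w)$, so again $\mu(w)$ is a man in $P^X_w$. Apply Lemma~\ref{lem:pair} with $Q=P^X$ and the matching $\nu_X$. It maps all these women injectively to men who are single in $\nu_X$, are needed, and appear in some woman's prefix in $P^X$. Such men lie in $V_X\setminus X$. Hence
\[\sum_{w\in U_X}y_{z_X(w)}+|T_X|-x(T_X)\le x(V_X\setminus X).\]

\smallskip\noindent\textbf{Case (b): some woman is silent.}
Then no man is silent, so $y=0$. By~\eqref{eq:K2} and $T_X\subseteq T$,
\[|V\setminus X|-x(V\setminus X)\le x(T)\le x(T_X)+|T|-|T_X|.\]
Since $|V\setminus X|\ge|T|$ and $V\subseteq V_X$, this gives $|T_X|\le x(T_X)+x(V_X\setminus X)$.
\end{proof}

The next lemma is the heart of the upper bound. It says that no mixture of possible futures makes every agent unlikely to be needed.

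\begin{lemma}\label{lem:heavy}
If $P$ admits no NS matching, then every $(x,y)\in K$ has $\max_a x_a\ge\gamma$.
\end{lemma}

\begin{proof}
Let $\lambda=\max_a x_a$. Since $\gamma<1/2$, we may assume $\lambda<1/2$. Write $k=|T|$ and $\ell=|V|$.

Suppose first that $k=0$. Then $U_V\ne\emptyset$ by Theorem~\ref{thm:exist}. By~\eqref{eq:K1} and~\eqref{eq:K2}, $y_z=1-x_z\ge1-\lambda$ for all $z\in V$. Inequality~\eqref{eq:K3} for $X=V$ and Lemma~\ref{lem:cut} give
\[(1-\lambda)|U_V|\le\lambda|V_V\setminus V|\le\lambda|U_V|,\]
which contradicts $\lambda<1/2$. So $k\ge1$.

Number the men of $V$ as $z_1,\dots,z_\ell$ so that the values $y_i=y_{z_i}$ are nondecreasing, and put $y_{\ell+1}=1$. For $k\le j\le\ell$, let $X_j=\{z_{j+1},\dots,z_\ell\}$ and $s_j=\min\{y_{j+1},1-\lambda\}$. We claim that
\begin{equation}\label{eq:sj}
s_j\le\lambda j/k .
\end{equation}
This is clear if $s_j\le\lambda$, so assume $s_j>\lambda$. Let $X=X_j$ and $D=V_X\setminus V$, so that $|V_X\setminus X|=j+|D|$. Lemma~\ref{lem:cut} and~\eqref{eq:K3} give
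\[
s_j(k+|D|)\le s_j(|U_X|+|T_X|)\le\sum_{w\in U_X}y_{z_X(w)}+|T_X|-x(T_X)\le\lambda(j+|D|).
\]
As $s_j|D|\ge\lambda|D|$, we obtain~\eqref{eq:sj}.

Taking $j=\ell$ in~\eqref{eq:sj} shows that $\lambda>0$ and $\ell\ge k(1-\lambda)/\lambda>k$. Taking $j=k$ shows that $y_1,\dots,y_k\le y_{k+1}\le\lambda$.

Now let $r_i=1-x_{z_i}-y_i$, so that $r_i\ge\max\{0,1-\lambda-y_i\}$ by~\eqref{eq:K1}. For $i\le k$ this gives $r_i\ge1-2\lambda$. For $k\le j<\ell$ it gives
\[r_{j+1}\ge1-\lambda-s_j\ge\max\{0,1-\lambda-\lambda j/k\}.\]
The last expression is nonincreasing in $j$ and vanishes for $j\ge k(1-\lambda)/\lambda$. So~\eqref{eq:K2} yields
\begin{align*}
k\lambda\ge\sum_{i=1}^{\ell}r_i
&\ge k(1-2\lambda)+\int_k^{k(1-\lambda)/\lambda}\Bigl(1-\lambda-\frac{\lambda u}{k}\Bigr)\,du\\
&=k(1-2\lambda)+\frac{k(1-2\lambda)^2}{2\lambda}=\frac{k(1-2\lambda)}{2\lambda}.
\end{align*}
Therefore $2\lambda^2+2\lambda-1\ge0$, that is, $\lambda\ge\gamma$.
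\end{proof}

The polytope $K$ is nonempty by Lemma~\ref{lem:valid}. If $P$ admits no NS matching, then Lemma~\ref{lem:heavy} and the minimax theorem give a probability distribution $p$ over the open agents with
\begin{equation}\label{eq:p}
\sum_a p_ax_a\ge\gamma\qquad\text{for all }(x,y)\in K.
\end{equation}
Since $K$ depends only on the answers so far, an online algorithm can compute $p$. Algorithm~\ref{alg:main} pays credit to the agents at the rates $p$ and queries an agent whenever her credit reaches one.

\begin{algorithm}[tb]
\begin{algorithmic}[1]
\State for each agent $a$, let $P_a$ be empty and $c_a\gets0$
\While{$P$ admits no NS matching (Theorem~\ref{thm:exist})}
  \State compute a distribution $p$ over the open agents that satisfies~\eqref{eq:p}
  \State $\delta\gets\min\{(1-c_a)/p_a: p_a>0\}$
  \State $c_a\gets c_a+\delta p_a$ for each open agent $a$
  \State query each agent $a$ with $c_a=1$ once, and reset $c_a\gets0$
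\EndWhile
\State \Return the NS matching given by Theorem~\ref{thm:exist}
\end{algorithmic}
\caption{A $(1+\sqrt3)$-competitive elicitation algorithm}
\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:ub}
Algorithm~\ref{alg:main} is a deterministic $(1+\sqrt3)$-competitive elicitation algorithm for finding an NS matching. For every $\varepsilon>0$, a variant of it is $(1+\sqrt3+\varepsilon)$-competitive and runs in polynomial time.
\end{theorem}

\begin{proof}
Each iteration asks at least one query, so the algorithm terminates. Fix a top-$k$ profile $P^*$ of $R$ that admits an NS matching and has $|P^*|=\OPT(R)$. Let $\tau$ be the total credit paid. Each query uses up one unit of credit, so there are at most $\tau$ queries.

By Lemma~\ref{lem:valid} and~\eqref{eq:p}, at least a $\gamma$ fraction of the credit paid in each iteration goes to agents who are needed at its start. An agent $a$ is no longer needed once she has received $|P^*_a|$ units, because by then she has answered $|P^*_a|$ queries. Hence $\gamma\tau\le\sum_a|P^*_a|=\OPT(R)$, which proves the first statement.

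For the second, fix a rational $\gamma'\in(0,\gamma)$ with $1/\gamma'\le1+\sqrt3+\varepsilon$. By Lemma~\ref{lem:heavy}, adding the constraints $x_a\le\gamma'$ to $K$ gives an infeasible system. The proof of that lemma uses~\eqref{eq:K3} only for the at most $|V|+1$ sets obtained by sorting $y$. So for any point we can find a violated constraint in polynomial time.

Given such a separation procedure for an empty rational polytope, the ellipsoid method finds an infeasible subsystem of polynomial size in polynomial time~\cite[Chapter~6]{GLS88}. Define $K'\supseteq K$ like $K$, but keep only those inequalities~\eqref{eq:K3} that belong to this subsystem. Every point of $K'$ has $\max_a x_a>\gamma'$. An explicit linear program of polynomial size now gives a distribution that satisfies~\eqref{eq:p} with $\gamma'$ in place of $\gamma$, and the analysis above applies.
\end{proof}

\section{Markets in which everyone is matched}\label{sec:perfect}

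The lower bound of Theorem~\ref{thm:lb} relies on single agents whom the optimal certificate leaves silent. We now consider profiles whose stable matchings are all perfect. Section~\ref{sec:two} shows that the optimal ratio drops to $2$. Section~\ref{sec:complete} shows what happens if even matched agents may stay silent.

\subsection{Elicitation within twice the total rank}\label{sec:two}

Let $\rank(\mu)$ be the sum, over all agents $a$, of the position of $\mu(a)$ in $R_a$. If all stable matchings of $R$ are perfect, then Theorem~\ref{thm:check} shows that $\OPT(R)$ is the minimum of $\rank(\mu)$ over the stable matchings $\mu$.

\begin{algorithm}[tb]
\begin{algorithmic}[1]
\State for each agent $a$, let $P_a$ be empty
\Loop
  \State $\nu\gets$ a stable matching of the truncated market $P$
  \State $S\gets$ the open agents, on both sides, who are single in $\nu$
  \State \textbf{if} $S=\emptyset$ \textbf{then return} $\nu$
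  \State query each agent in $S$ once
\EndLoop
\end{algorithmic}
\caption{An elicitation algorithm that asks at most twice the total rank}
\label{alg:two}
\end{algorithm}

\begin{theorem}\label{thm:two}
On every profile $R$, Algorithm~\ref{alg:two} runs in polynomial time and returns an NS matching after at most $2\,\rank(\mu)$ queries, for every stable matching $\mu$ of $R$. In particular, it is $2$-competitive on profiles whose stable matchings are perfect.
\end{theorem}

\begin{proof}
Every iteration but the last asks a query, so the running time is polynomial. When $S=\emptyset$, no agent is silent. A pair in which neither agent refuses the other would then block $\nu$ in the truncated market, so $\nu$ is NS by Theorem~\ref{thm:check}.

Call a query to $a$ \emph{useful} if $\mu(a)\notin P_a$ when it is asked. There are at most $\rank(\mu)$ useful queries. Consider one iteration. If the query to $a\in S$ is not useful, then $\mu(a)\in P_a$, and $\mu(a)\neq\bot$ because $a$ is open. Lemma~\ref{lem:pair} maps these agents injectively to agents $b$ who are single in $\nu$ and have $\mu(b)\notin P_b$. Each such $b$ is open, so $b\in S$ and the query to $b$ is useful. Thus at least half of the queries in each iteration are useful.
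\end{proof}

For example, suppose that $n$ men and $n$ women have independent, uniformly random complete lists. Pittel~\cite{Pit92} proved that, with probability tending to one, some stable matching has total rank $(2+o(1))n^{3/2}$. In that event Algorithm~\ref{alg:two} asks at most $(4+o(1))n^{3/2}$ queries, without using any knowledge of the distribution.

\begin{theorem}\label{thm:two-lb}
If a randomized elicitation algorithm is $\alpha$-competitive on the profiles whose stable matchings are perfect, then $\alpha\ge2$.
\end{theorem}

\begin{proof}
Take $L$ filler couples, whose members list only each other, and $L$ gadgets. A gadget has men $z,m,m'$ and women $t,w,w'$, with lists
\[m:\ w,t,\bot;\qquad w:\ z,m,\bot;\qquad w':\ m',z,\bot;\qquad m':\ t,w',\bot.\]
Independently for each gadget, draw $d\in[L]$ with $\Pr[d\ge j]=1/j$ for $j\in[L]$, and choose one of two types by a fair coin. Fillers are always listed in a fixed order.
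\begin{center}
\begin{tabular}{lll}
Type 1: & $z:\ w',\ d-1\text{ fillers},\ w,\ \bot$; & $t:\ m,\ L\text{ fillers},\ \bot$.\\
Type 2: & $t:\ m,\ d-1\text{ fillers},\ m',\ \bot$; & $z:\ w',\ L\text{ fillers},\ \bot$.
\end{tabular}
\end{center}
We call the entry that follows the $d-1$ fillers the \emph{hidden entry}.

In type~1, stability forces the pair $(m',w')$, then $(z,w)$, and then $(m,t)$. These pairs have total rank $d+8$. Type~2 is symmetric. So the stable matching is unique and perfect, and every algorithm must reveal all hidden entries. With $H_L=\sum_{j\le L}1/j=\mathbb E[d]$, we have $\mathbb E[\OPT]=L(H_L+10)$.

Fix the algorithm's random choices and all gadgets but one. In the remaining gadget, count only the queries to $z$ and $t$ beyond their first entries. Until the hidden entry appears, these queries follow a fixed sequence. Suppose that the first $i<L$ of them consist of $u$ queries to $z$ and $i-u$ queries to $t$. They miss the hidden entry with probability
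\[\frac12\left(\frac1{u+1}+\frac1{i-u+1}\right)\ge\frac2{i+2}.\]
The gadget thus receives at least $\sum_{i=0}^{L-1}2/(i+2)\ge2H_L-2$ queries in expectation. Summing over the gadgets gives $\alpha\ge(2H_L-2)/(H_L+10)$, which tends to $2$.
\end{proof}

\subsection{Elicitation when lists are known to be complete}\label{sec:complete}

Finally, suppose that there are $n\ge2$ agents per side and every list is known to contain the whole other side. In this subsection only such profiles count as completions, both in the definition of NS and in that of $\OPT$. The rank bound of Theorem~\ref{thm:two} still holds. But an agent no longer has to confirm that his partner is acceptable, so $\OPT$ can be far smaller than the total rank.

\begin{theorem}\label{thm:complete}
When lists are known to be complete, the optimal competitive ratio for finding an NS matching is $\Theta(n)$, for both deterministic and randomized algorithms.
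\end{theorem}

\begin{proof}
After fewer than $n-1$ queries, two men and two women have revealed nothing. Under any matching, some pair among them is not matched together and blocks under some completion. So $\OPT\ge n-1$. Since $2n(n-1)$ queries determine all lists, the ratio $2n$ is achievable.

For the lower bound, let $k=\lfloor(n-1)/2\rfloor\ge3$. The market has women $t,w_1,\dots,w_k$, men $z_0,\dots,z_k$, and $f=n-k-1\ge k$ filler couples who rank each other first. Draw $h\in[k-1]$ uniformly. The lists begin as follows and continue in an order that does not depend on $h$:
\begin{align*}
t&:\ z_1,\dots,z_k; & w_i&:\ z_i,\ z_{i-1}\quad(i\in[k]);\\
z_0&:\ w_1; & z_i&:\ w_{i+1},\ \text{all filler women},\ w_i,\ t\quad(i\in[k-1]\setminus\{h\});\\
z_k&:\ w_k; & z_h&:\ w_{h+1},\ \text{all filler women},\ t,\ w_h.
\end{align*}

Consider the matching formed by the filler couples, the pair $(z_h,t)$, the pairs $(z_{i-1},w_i)$ for $i\le h$, and the pairs $(z_i,w_i)$ for $i>h$. Let all women and the men $z_0,\dots,z_h$ reveal their lists up to their partners, which takes $O(n)$ queries. The only men whom some woman prefers to her partner are $z_1,\dots,z_h$. Of these, $z_1,\dots,z_{h-1}$ have their first choices. Only $w_h$ prefers $z_h$, and he has shown that he prefers $t$ to her. So the matching is NS, and $\OPT=O(n)$.

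On the other hand, every stable matching contains $(z_h,t)$. It contains the filler couples and, by downward induction on $i$, the pairs $(z_i,w_i)$ for $i>h$. The best remaining partner for $z_h$ is then $t$, so $t$ is matched to some $z_i$ with $1\le i\le h$. If $i<h$, then $z_i$ and $w_i$ block.

An algorithm therefore cannot stop until its answers determine $h$. Say that it \emph{inspects} $z_i$ if it asks him at least $f+2$ queries. Answers depend on $h$ only through inspected men, and inspecting $z_i$ reveals only whether $i=h$. So at least $(k-2)/2$ men are inspected in expectation, which takes $\Omega(n^2)$ queries.
\end{proof}

\section{Discussion}\label{sec:disc}

Our bounds are tight for deterministic algorithms in all three settings, and for randomized algorithms in the two settings of Section~\ref{sec:perfect}. For randomized algorithms on general markets, we know only that the optimal ratio lies between $2$ and $1+\sqrt3$. The adversary of Theorem~\ref{thm:lb} picks a scenario after seeing the queries, and a randomized algorithm might do better by first examining a small sample of agents in depth.

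It would also be useful to have a combinatorial rule that attains $1+\sqrt3$ without solving a linear program at each step. Further directions include many-to-one markets, other kinds of queries, and agents who answer strategically.

\begin{thebibliography}{GNOR19}

\bibitem[ABKS20]{ABKS20} I.~Ashlagi, M.~Braverman, Y.~Kanoria, and P.~Shi. Clearing matching markets efficiently: informative signals and match recommendations. \emph{Management Science}, 66, 2020.

\bibitem[BDE+24]{BDE+24} E.~Bampis, K.~Dogeas, T.~Erlebach, N.~Megow, J.~Schl\"oter, and A.~Trehan. Competitive query minimization for stable matching with one-sided uncertainty. In \emph{APPROX}, 2024. arXiv:2407.10170.

\bibitem[BHKR05]{BHKR05} R.~Bruce, M.~Hoffmann, D.~Krizanc, and R.~Raman. Efficient update strategies for geometric computing with uncertainty. \emph{Theory of Computing Systems}, 38, 2005.

\bibitem[CL11]{CL11} F.~Cicalese and E.~S. Laber. On the competitive ratio of evaluating priced functions. \emph{Journal of the ACM}, 58, 2011.

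\bibitem[DB13]{DB13} J.~Drummond and C.~Boutilier. Elicitation and approximately stable matching with partial preferences. In \emph{IJCAI}, 2013.

\bibitem[GLS88]{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem[GNOR19]{GNOR19} Y.~A. Gonczarowski, N.~Nisan, R.~Ostrovsky, and W.~Rosenbaum. A stable marriage requires communication. \emph{Games and Economic Behavior}, 118, 2019.

\bibitem[GS62]{GS62} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem[GS85]{GS85} D.~Gale and M.~Sotomayor. Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics}, 11, 1985.

\bibitem[HMSS21]{HMSS21} H.~Hosseini, V.~Menon, N.~Shah, and S.~Sikdar. Necessarily optimal one-sided matchings. In \emph{AAAI}, 2021. arXiv:2007.09079.

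\bibitem[Irv94]{Irv94} R.~W. Irving. Stable marriage and indifference. \emph{Discrete Applied Mathematics}, 48, 1994.

\bibitem[KR24]{KR24} A.~Kuvalekar and A.~Romero-Medina. A fair procedure in a marriage market. \emph{Review of Economic Design}, 28(3):533--550, 2024.

\bibitem[NH90]{NH90} C.~Ng and D.~S. Hirschberg. Lower bounds for the stable marriage problem and its variants. \emph{SIAM Journal on Computing}, 19, 1990.

\bibitem[Pet22]{Pet22} J.~Peters. Online elicitation of necessarily optimal matchings. In \emph{AAAI}, 2022. arXiv:2112.04227.

\bibitem[Pit92]{Pit92} B.~Pittel. On likely solutions of a stable marriage problem. \emph{Annals of Applied Probability}, 2(2):358--401, 1992.

\bibitem[RCIL13]{RCIL13} B.~Rastegari, A.~Condon, N.~Immorlica, and K.~Leyton-Brown. Two-sided matching with partial information. In \emph{EC}, 2013.

\bibitem[RGM16]{RGM16} B.~Rastegari, P.~Goldberg, and D.~Manlove. Preference elicitation in matching markets via interviews: a study of offline benchmarks. arXiv:1602.04792, 2016.

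\bibitem[Rom05]{Rom05} A.~Romero-Medina. Equitable selection in bilateral matching markets. \emph{Theory and Decision}, 58, 2005.

\bibitem[SY26]{SY26} N.~Shah and Z.~Yu. The art of calling the winner by asking just enough questions: competitive preference elicitation with next-best queries. arXiv:2608.29087, 2026.

\end{thebibliography}

\end{document}
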